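\documentclass[11pt,leqno]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}
\newtheorem{lemm}{Lemma}[section]
\newtheorem{propalph}{Proposition}
\renewcommand{\thepropalph}{\Alph{propalph}}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\SL}{SL}
\newcommand{\Fh}{\operatorname{h}_{\operatorname{F}}}
\newcommand{\Fmuess}{\mu_{\operatorname{F}}^{\operatorname{ess}}}
\newcommand{\gH}{g_{\infty}}

\title{On the first two minima of Faltings' height}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of a theorem of Burgos Gil, Menares and Rivera-Letelier: the two smallest values of the stable Faltings height of elliptic curves occur at the $j$-invariants $0$ and $1$, are isolated, and lie below the essential minimum.

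The proof involves no approximation and no numerical estimate.
The required lower bound for the hyperbolic Green function is reduced to the positive real axis by a reflection, and there it follows from Ramanujan's differential equations by inspecting signs.
\end{abstract}

\section{Introduction}

This article concerns the smallest values of the stable Faltings height of elliptic curves.
Burgos Gil, Menares and Rivera-Letelier~\cite{BMR} showed that at least two values lie below the essential minimum.
The two they found differ by about~$10^{-4}$, and their proof rests on correspondingly fine estimates.
Our purpose is to derive their theorem from two monotonicity properties, neither of which requires an estimate.

We begin by fixing notation.
For $\tau$ in the upper half-plane~$\HH$, write $y \coloneqq \Im(\tau)$ and $q \coloneqq e^{2\pi i\tau}$, and put
$$ \Delta(\tau) \coloneqq q\prod_{n\ge 1}(1-q^n)^{24},
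\qquad
\gH(\tau) \coloneqq -\log\left((4\pi y)^6|\Delta(\tau)|\right). $$
The hyperbolic Green function~$\gH$ is smooth and $\SL_2(\Z)$-invariant.
Hence $\gH = g\circ j$ for a continuous function $g\colon \CC\to\R$, which is smooth away from the critical values $0$ and~$1728$ of the $j$-invariant.

Given an algebraic number~$\alpha$, take a semistable elliptic curve~$E$ with $j$-invariant~$\alpha$ over some number field~$L$, and let $\Delta_{E/L}$ be its minimal discriminant.
In the normalization of~\cite{BMR}, the \emph{stable Faltings height} of~$\alpha$ is
\begin{equation}\label{e:definition}
\Fh(\alpha) \coloneqq \frac{1}{12[L:\Q]}\left(\log N_{L/\Q}(\Delta_{E/L}) + \sum_{\iota\colon L\to\CC} g(\iota(\alpha))\right).
\end{equation}
The \emph{essential minimum} $\Fmuess$ is the infimum of the real numbers~$\theta$ such that $\Fh(\alpha)\le\theta$ for infinitely many~$\alpha$.
The statement we prove is \cite[Theorem~1]{BMR}.

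\begin{theo}\label{t:minima}
There is $\kappa>0$ such that $\Fh(\alpha)\ge\Fh(1)+\kappa$ for all $\alpha$ in $\overline{\Q}\setminus\{0,1\}$.
Moreover,
$$ \Fh(0)<\Fh(1)<\Fmuess. $$
\end{theo}

Deligne~\cite[p.~29]{Del} identified $\Fh(0)$ as the least value of~$\Fh$.
L\"obrich~\cite{Lob} proved, independently of~\cite{BMR}, that this value is isolated.
More recently, Burgos Gil, Menares, Qu and Sombra~\cite{BMQS} characterized $\Fmuess$ by linear programming duality.
To our knowledge, the only previous proof of Theorem~\ref{t:minima} is the original one.
The paper~\cite{BMR} also contains numerical bounds for~$\Fmuess$ and a comparison of $\Fmuess$ with the heights of roots of unity, which we do not revisit.

Let us describe the proof, and with it the plan of the article.
Section~\ref{s:preliminaries} lists the textbook facts that we use.
In Section~\ref{s:minima} we reduce Theorem~\ref{t:minima} to the proposition below.
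This reduction is that of \cite[Section~3]{BMR}, and is an instance of the method of auxiliary functions of Smyth~\cite{Smy} and Zagier~\cite{Zag93}.
For real $x>0$ different from~$1728$, put
$$ a(x) \coloneqq x\,\frac{d}{dx}\,g(x). $$

\begin{propalph}\label{p:support}
Let $0<r<1728$. Then $0<a(r)<\frac16$, and for every $z$ in $\CC\setminus\{0,r\}$,
$$ g(z)-a(r)\log|z| > g(r)-a(r)\log r. $$
\end{propalph}

The case $r=1$ is where the difficulty of Theorem~\ref{t:minima} lies.
In \cite[Sections~4--7]{BMR} it is obtained from distortion theorems for univalent functions, special values of Eisenstein series, a bound for a sixth derivative, and numerical estimates in three regions of the fundamental domain.
We replace all of this by two lemmas.

The first, proved in Section~\ref{s:circles}, says that on each circle centered at~$0$ the function~$g$ is smallest at the positive real point.
We compare~$g$ with its mirror image in a line through~$0$, by the maximum principle for Liouville's equation.
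This technique is borrowed from the study of hyperbolic metrics; see Hempel~\cite{Hem}, Weitsman~\cite{Wei} and Minda~\cite{Min}, and Kraus, Roth and Sugawa~\cite{KRS} for conical singularities.
Those works deal with the density of the metric, which here is $2e^{g(z)/6}|z|^{-2/3}|z-1728|^{-1/2}$, whereas we need a statement about~$g$ itself.

The second lemma, proved in Section~\ref{s:axis}, says that~$a$ is positive, increasing and less than~$\frac16$ on $(0,1728)$, and greater than~$\frac16$ on $(1728,\infty)$.
It comes from three identities that follow from Ramanujan's equations.
The nonvanishing of~$a$ is also a consequence of Masser's description of the zeros of the nonholomorphic Eisenstein series of weight two \cite[Lemma~3.2]{Mas}, which we do not use.
The two lemmas are combined in Section~\ref{s:proof}.

\section{Arithmetic and modular preliminaries}\label{s:preliminaries}

\subsection{Faltings' height and the minimal polynomial}

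Let $F(X)=c\prod_{k=1}^d(X-\alpha_k)$, with $c\ge1$, be the minimal polynomial over~$\Z$ of an algebraic number~$\alpha$.
The minimal discriminant of a semistable elliptic curve is the denominator ideal of its $j$-invariant, see \cite[Proposition~VII.5.1]{Sil}.
By Gauss' lemma, the norm in~\eqref{e:definition} is therefore $c^{[L:\Q]/d}$, so that
\begin{equation}\label{e:height}
12\,d\,\Fh(\alpha)=\log c+\sum_{k=1}^d g(\alpha_k).
\end{equation}

\subsection{Eisenstein series and the $j$-invariant}

Let $E_2$, $E_4$ and $E_6$ be the Eisenstein series with constant term~$1$, and let $D\coloneqq\frac{1}{2\pi i}\frac{d}{d\tau}$.
We use the relations
\begin{equation}\label{e:relations}
E_4^3=j\Delta,\qquad E_6^2=(j-1728)\Delta,\qquad D\Delta=E_2\Delta,
\end{equation}
and Ramanujan's equations
\begin{equation}\label{e:Ramanujan}
DE_2=\frac{E_2^2-E_4}{12},\qquad DE_4=\frac{E_2E_4-E_6}{3},\qquad DE_6=\frac{E_2E_6-E_4^2}{2},
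\end{equation}
see \cite[Sections~2 and~5]{Zag08}.
Together they give
\begin{equation}\label{e:Dj}
Dj=-E_4^2E_6/\Delta=-jE_6/E_4.
\end{equation}
Since $qj\to1$ and $\Delta/q\to1$ as $y\to\infty$, and $4\pi y=-2\log|q|$, we have
\begin{equation}\label{e:cusp}
g(z)=\log|z|-6\log(2\log|z|)+o(1)\quad\text{as }|z|\to\infty.
\end{equation}

Finally, consider the vertical intervals
$$ I_-\coloneqq\left\{\tfrac12+iy:\tfrac12<y<\tfrac{\sqrt3}{2}\right\},
\qquad
I_+\coloneqq\{iy:y>1\}. $$
As $y$ increases, $j$ decreases from $1728$ to~$0$ along~$I_-$, and increases from $1728$ to~$\infty$ along~$I_+$.
This is the usual description of~$j$ on the boundary of half the fundamental domain \cite[Section~2.7]{Apo}, because $\tau\mapsto1/(1-\tau)$ maps the arc of the unit circle between $i$ and~$e^{\pi i/3}$ onto~$I_-$.

\section{The first two minima}\label{s:minima}

This section contains the arithmetic part of the argument.
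Proposition~\ref{p:support} is taken for granted here, and is proved in the remaining sections.

\begin{proof}[Proof of Theorem~\ref{t:minima}, given Proposition~\ref{p:support}]
Since $a>0$ on $(0,1]$, we have $g(0)<g(1)$.
By~\eqref{e:height}, this means that $\Fh(0)<\Fh(1)$.

Put $a_1\coloneqq a(1)$, so that $0<a_1<1$ and the function
$$ G(z)\coloneqq g(z)-g(1)-a_1\log|z| $$
is positive on $\CC\setminus\{0,1\}$.
The quotient $\log|2(z-1)|\,/\,G(z)$ is continuous on this set and negative near~$1$.
It tends to~$0$ as $z\to0$ and, by~\eqref{e:cusp}, to $1/(1-a_1)$ as $z\to\infty$.
It is thus bounded above, say by $1/\varepsilon$ with $0<\varepsilon\le1-a_1$.
In other words,
$$ g(z)\ge g(1)+\varepsilon\log2+a_1\log|z|+\varepsilon\log|z-1|\qquad\text{for } z\ne0,1. $$
Let $\alpha\ne0,1$ be algebraic, and sum this inequality over the roots of its minimal polynomial~$F$.
By~\eqref{e:height},
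$$ 12\,d\,\bigl(\Fh(\alpha)-\Fh(1)\bigr)
\ge d\,\varepsilon\log2+(1-a_1-\varepsilon)\log c+a_1\log|F(0)|+\varepsilon\log|F(1)|. $$
The last three terms are nonnegative, because $c$, $F(0)$ and $F(1)$ are nonzero integers.
So the first assertion holds with $\kappa\coloneqq(\varepsilon\log2)/12$, and it implies $\Fmuess\ge\Fh(1)+\kappa$.
\end{proof}

\section{Minimizing $g$ on a circle}\label{s:circles}

In this section we reduce Proposition~\ref{p:support} to the case of positive real~$z$.
The Euclidean Laplacian is denoted by~$\nabla^2$.

\begin{lemm}\label{l:circles}
For every $\zeta$ in $\CC\setminus[0,\infty)$ we have $g(\zeta)>g(|\zeta|)$.
\end{lemm}

\begin{proof}
By \eqref{e:relations}, \eqref{e:Dj} and the definition of~$\gH$, on all of~$\HH$ we have
\begin{equation}\label{e:j'}
|j'|^2=4\pi^2|j|^{4/3}\,|j-1728|\,|\Delta|^{1/3}=\frac{|j|^{4/3}\,|j-1728|}{4y^2\,e^{\gH/3}}.
\end{equation}
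As $\log|\Delta|$ is harmonic, $\nabla^2\gH=6/y^2$.
Dividing by $|j'|^2$ gives Liouville's equation
\begin{equation}\label{e:Liouville}
\nabla^2g(z)=\frac{24\,e^{g(z)/3}}{|z|^{4/3}\,|z-1728|}\qquad\text{for } z\ne0,1728.
\end{equation}

Let $z\mapsto z^*$ be the reflection that exchanges $\zeta$ and~$|\zeta|$.
Its axis passes through~$0$, so $|z^*|=|z|$.
Let $H$ be the open half-plane bounded by the axis that contains~$|\zeta|$.
It contains the whole ray $(0,\infty)$, and in particular~$1728$.
Hence
\begin{equation}\label{e:closer}
z^*\ne0\quad\text{and}\quad|z-1728|<|z^*-1728|\qquad\text{for } z\in H.
\end{equation}
The function $u(z)\coloneqq g(z^*)-g(z)$ is continuous, vanishes on~$\partial H$, and tends to~$0$ at infinity by~\eqref{e:cusp}.
We must show that $u(|\zeta|)>0$.

Otherwise, the restriction of~$u$ to~$H$ attains its minimum at some point~$z$ of~$H$, and $u(z)\le0$.
Choose~$\tau$ with $j(\tau)=z$.
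The function $u\circ j=g(j^*)-\gH$ has a local minimum at~$\tau$.
It is smooth near~$\tau$, even if $z=1728$, because $z^*\ne0,1728$.
But \eqref{e:j'}, \eqref{e:Liouville} and~\eqref{e:closer} give
$$ \nabla^2(u\circ j)(\tau)
=(\nabla^2g)(z^*)\,|j'(\tau)|^2-\frac{6}{y^2}
=\frac{6}{y^2}\left(e^{u(z)/3}\,\frac{|z-1728|}{|z^*-1728|}-1\right)<0, $$
which is impossible at a local minimum.
\end{proof}

\section{The slope of $g$ on the positive real axis}\label{s:axis}

We now study the function~$a$, by restricting Ramanujan's equations to $I_-$ and~$I_+$.

\begin{lemm}\label{l:axis}
The function $a$ has the following properties.
\begin{enumerate}
\item $a<\frac16$ on $(0,1728)$, and $a>\frac16$ on $(1728,\infty)$.
\item $a>0$ on $(0,1728)$.
\item $a$ is strictly increasing on $(0,1728)$.
\end{enumerate}
\end{lemm}

\begin{proof}
On $I_-$ and $I_+$ the variable~$q$ is real and $E_4\ne0$, so we can define real functions
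$$ t\coloneqq\frac{\pi y}{3},\qquad P\coloneqq tE_2-1,\qquad Q\coloneqq t^2E_4,\qquad T\coloneqq t\,\frac{E_6}{E_4}. $$
Let a dot denote the derivative with respect to $\log y$.
Then $\dot t=t$, and $\dot f=-6t\,Df$ for holomorphic~$f$.
From \eqref{e:relations} and~\eqref{e:Dj} we get
$$ \dot g_\infty=6P,\qquad(\log j)^{\textstyle\cdot}=6T,\qquad\text{and so}\qquad a\circ j=P/T. $$
Equations~\eqref{e:Ramanujan} imply $D(E_6/E_4)=\frac16E_2E_6/E_4-\frac12E_4+\frac13(E_6/E_4)^2$, and take the form
\begin{equation}\label{e:system}
\dot P=\tfrac12(1-P^2+Q),\qquad \dot Q=2Q(T-P),\qquad \dot T=3Q-PT-2T^2.
\end{equation}

Each of the endpoints $i$, $\frac{1+i}{2}$ and $e^{\pi i/3}$ is the center of a nontrivial hyperbolic rotation in~$\SL_2(\Z)$.
It is therefore a critical point of~$\gH$, and $P$ vanishes there.
At the lower endpoints $i$ and $\frac{1+i}{2}$ we have $j=1728$, so by~\eqref{e:relations} the function~$T$ extends smoothly to them and vanishes.
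On~$I_-$ we have
\begin{equation}\label{e:signs}
Q<0\quad\text{and}\quad T<0.
\end{equation}
Indeed, there $q<0$, so $E_4^3=j\Delta<0$; and $j$ is decreasing, while $E_6\ne0$.
Likewise, $T>0$ on~$I_+$.

\medskip
\noindent\emph{Part 1.}
By~\eqref{e:system},
$$ \left(e^{\gH/6}\,(6P-T)\right)^{\textstyle\cdot}=e^{\gH/6}\,(3+3P^2+2T^2)>0. $$
Since $6P-T$ vanishes at the lower endpoints, $6P>T$ on both intervals.
Dividing by $6T$ gives $P/T<\frac16$ on~$I_-$ and $P/T>\frac16$ on~$I_+$.

\medskip
\noindent\emph{Part 2.}
From now on we work on~$I_-$.
There $P>T/6>T$, so $\dot Q>0$ by \eqref{e:system} and~\eqref{e:signs}.
The identity
$$ \ddot P=\tfrac12\dot Q-P\dot P $$
shows that $\ddot P>0$ wherever $\dot P=0$, so $P$ has no local maximum in~$I_-$.
As $P$ vanishes at both endpoints, $P<0$.
Thus $P/T>0$.

\medskip
\noindent\emph{Part 3.}
Since $P$, $Q$ and $T$ are negative, \eqref{e:system} gives $\dot T<0$.
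Put $W\coloneqq\dot PT-P\dot T$.
Using the formula for $\ddot P$ above and $\ddot T=3\dot Q-\dot PT-(P+4T)\dot T$, we find
$$ \dot W=\ddot PT-P\ddot T=\tfrac12(T-6P)\,\dot Q+P(P+4T)\,\dot T. $$
Both terms on the right are negative.
As $W$ vanishes at the lower endpoint, $W<0$.
So $P/T$, whose derivative is $W/T^2$, strictly decreases as $y$ increases.
Since $j$ decreases as well, $a$ is strictly increasing on $(0,1728)$.
\end{proof}

\section{Proof of Proposition~\ref{p:support}}\label{s:proof}

Let $0<r<1728$.
The bounds $0<a(r)<\frac16$ are contained in Lemma~\ref{l:axis}.
The function $\varphi(x)\coloneqq g(x)-a(r)\log x$ is continuous on $(0,\infty)$, and for $x\ne1728$ it satisfies
$$ x\varphi'(x)=a(x)-a(r). $$
By Lemma~\ref{l:axis}, this is negative on $(0,r)$, and positive on $(r,1728)$ and on $(1728,\infty)$.
So $r$ is the unique point where $\varphi$ attains its minimum.
Together with Lemma~\ref{l:circles}, this gives for every $z\ne0$
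$$ g(z)-a(r)\log|z|\ge\varphi(|z|)\ge\varphi(r). $$
The first inequality is strict unless $z=|z|$, and the second is strict unless $|z|=r$.
This proves Proposition~\ref{p:support}, and with it Theorem~\ref{t:minima}.
\qed

\begin{thebibliography}{BMQS26}

\bibitem[Apo90]{Apo}
T.~M. Apostol, \emph{Modular functions and Dirichlet series in number theory}, 2nd ed., Graduate Texts in Mathematics 41, Springer, 1990.

\bibitem[BMQS26]{BMQS}
J.~I. Burgos Gil, R.~Menares, B.~Qu and M.~Sombra, \emph{Closing the gap around the essential minimum of height functions with linear programming}, arXiv:2601.18978, 2026.

\bibitem[BMR18]{BMR}
J.~I. Burgos Gil, R.~Menares and J.~Rivera-Letelier, \emph{On the essential minimum of Faltings' height}, Math. Comp. 87 (2018), 2425--2459; arXiv:1609.00071.

\bibitem[Del85]{Del}
P.~Deligne, \emph{Preuve des conjectures de Tate et de Shafarevitch (d'apr\`es G.~Faltings)}, Ast\'erisque 121--122 (1985), 25--41.

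\bibitem[Hem79]{Hem}
J.~A. Hempel, \emph{The Poincar\'e metric on the twice punctured plane and the theorems of Landau and Schottky}, J. London Math. Soc. (2) 20 (1979), 435--445.

\bibitem[KRS11]{KRS}
D.~Kraus, O.~Roth and T.~Sugawa, \emph{Metrics with conical singularities on the sphere and sharp extensions of the theorems of Landau and Schottky}, Math. Z. 267 (2011), 851--868; arXiv:0911.0758.

\bibitem[L\"ob17]{Lob}
S.~L\"obrich, \emph{A gap in the spectrum of the Faltings height}, J. Th\'eor. Nombres Bordeaux 29 (2017), 289--305; arXiv:1505.00602.

\bibitem[Mas75]{Mas}
D.~Masser, \emph{Elliptic functions and transcendence}, Lecture Notes in Mathematics 437, Springer, 1975.

\bibitem[Min87]{Min}
D.~Minda, \emph{A reflection principle for the hyperbolic metric and applications to geometric function theory}, Complex Variables Theory Appl. 8 (1987), 129--144.

\bibitem[Sil09]{Sil}
J.~H. Silverman, \emph{The arithmetic of elliptic curves}, 2nd ed., Graduate Texts in Mathematics 106, Springer, 2009.

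\bibitem[Smy81]{Smy}
C.~J. Smyth, \emph{On the measure of totally real algebraic integers. II}, Math. Comp. 37 (1981), 205--208.

\bibitem[Wei79]{Wei}
A.~Weitsman, \emph{A symmetry property of the Poincar\'e metric}, Bull. London Math. Soc. 11 (1979), 295--299.

\bibitem[Zag93]{Zag93}
D.~Zagier, \emph{Algebraic numbers close to both $0$ and $1$}, Math. Comp. 61 (1993), 485--491.

\bibitem[Zag08]{Zag08}
D.~Zagier, \emph{Elliptic modular forms and their applications}, in: The 1-2-3 of modular forms, Springer, 2008, 1--103.

\end{thebibliography}

\end{document}
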